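\documentclass[vecphys]{svmult}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title*{Collective Coordinates in the $\varphi^4$ Model: Arbitrary Bounce Windows and a Sharp Stability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Arbitrary Bounce Windows from Collective Coordinates}
\institute{}
\maketitle

\abstract{
Collective coordinate descriptions of kink-antikink scattering in the $\varphi^4$ model are
judged by how well they reproduce the critical velocity and the bounce windows of the field
equation. Numerical studies have found that these predictions vary with the parameterization of
the field. We prove that they can be chosen at will. An arbitrarily small modification of the
shape mode parameterization, with no additional coordinate and no null vector, produces any
prescribed bounce numbers on any finite family of disjoint closed velocity intervals. The
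critical velocity and the energetically allowed final velocities can be prescribed to any
accuracy. The same holds with any number of Derrick modes. We also find the exact limit of this
effect: the orbits depend continuously on the parameterization in the H\"older norm
$C^{1,\alpha}$ if and only if $\alpha>1/2$.
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation}

The $\varphi^4$ model on the line is the standard test case for soliton interactions in a
non-integrable theory. Its Lagrange density and field equation are
\begin{equation}
\mathcal{L}=\tfrac12\left[\dot\varphi^2-\varphi^{\prime2}\right]-U(\varphi)\,,\qquad
\ddot\varphi-\varphi''+U'(\varphi)=0\,,
\label{eq:PDE}
\end{equation}
with $U(\varphi)=\frac12(\varphi^2-1)^2$. The kink and antikink are $\pm\tanh(x)$. Simulations
show that a colliding pair separates after a single bounce if its velocity exceeds
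$v_{\rm c}=0.2598$. Below that value, windows with two or more bounces alternate with
capture~\cite{Moshir,CSW,Anninos,Adam23}.

Since the work of Sugiyama~\cite{Sugiyama} this structure has been modeled with two collective
coordinates, the separation and the amplitude of the shape mode. After a misprint in the reduced
equations had been corrected~\cite{Takyi}, Weigel~\cite{Weigel} compared several versions of the
method with the field equation. None reproduced the bounce numbers, the bounce times and the
final velocities. The results also depended on the parameterization. One version gave
$v_{\rm c}=0.247$, another gave $0.204$, and a third still had bounces at $v=0.4$. He concluded
that the method fails quantitatively and that further modes probably matter.

The agreement has since been improved. Manton, Ole\'s, Roma\'nczukiewicz and Wereszczy\'nski
removed the null vector of the shape mode parameterization and obtained a realistic pattern of
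windows with $v_{\rm c}\approx0.282$~\cite{Manton21a,Manton21b}. Using four Derrick
modes~\cite{Adam22} instead of the shape mode gives $v_{\rm c}=0.2618$, although the windows with
many bounces are then suppressed~\cite{Adam23}. For a related model, a reduced Lagrangian has
been tuned to the field theory data~\cite{Demirkaya}.

All these studies are numerical, and they compare parameterizations that differ substantially
from each other. They do not tell us how much of a prediction is fixed by the field shapes that
one has admitted. Here we answer this question with two rigorous results.
\begin{itemize}
\item Arbitrarily close to the shape mode parameterization, and to each Derrick mode
parameterization, there is another one with any prescribed finite pattern of bounce windows
(Theorem~\ref{thm:windows}). In particular, two coordinates suffice to match the critical
velocity of the field theory, together with any finite set of its windows, to any accuracy. Any
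wrong pattern can be matched equally well.
\item The closeness includes the tangent vectors of the parameterization. The effect disappears
precisely when these are controlled with a H\"older exponent larger than $1/2$
(Theorem~\ref{thm:threshold}).
\end{itemize}

Our modifications are built from the spirals that Nash introduced for isometric
embeddings~\cite{Nash}. They confine an orbit much as an optical fiber confines a ray, or as a
strong potential realizes a constraint~\cite{Rubin}. The exponent $1/2$ is known from a related
geometric problem that goes back to Borisov~\cite{Borisov}. De~Lellis and Inauen showed that a
$C^{1,\alpha}$ isometric immersion induces the Levi-Civita connection if $\alpha>1/2$, and need
not do so if $\alpha<1/2$~\cite{DeLellis}; see also Ref.~\cite{Cao}. There the metric is held
fixed. Here the metric and the potential vary, we control the resulting orbits, and we also
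settle the case $\alpha=1/2$.

In section~2 we set up the collective coordinate description. In section~3 we construct the
modifications that prescribe the bounce windows. Section~4 establishes the threshold for
stability. We discuss the consequences and the limitations in section~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collective coordinates}

\subsection{Parameterizations and their distance}

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mathbb{R})$ and
$\|f\|_{H^1}^2=\langle f,f\rangle+\langle f',f'\rangle$ for the squared energy norm. The static
energy is $\mathcal{E}[\varphi]=\int dx\,[\frac12\varphi^{\prime2}+U(\varphi)]$.

A {\it parameterization} is a smooth map $\Phi:\mathbb{R}^N\to-1+H^1(\mathbb{R})$, $N\ge2$, whose
derivatives $\partial_i\Phi$ are everywhere linearly independent. Thus it has no null vector.
Substituting $\psi(t)=\Phi(q(t))$ into the Lagrangian gives
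\begin{equation}
L=\tfrac12 g_{ij}\dot q^i\dot q^j-V\,,\qquad
g_{ij}=\langle\partial_i\Phi,\partial_j\Phi\rangle\,,\qquad V=\mathcal{E}[\Phi]\,.
\label{eq:L}
\end{equation}
We keep all terms of $L$. Its Euler-Lagrange equations are
\begin{equation}
\langle\ddot\psi-\psi''+U'(\psi),\partial_i\Phi\rangle=0\,,\qquad i=1,\ldots,N\,,
\label{eq:EL}
\end{equation}
where the term with $\psi''$ is defined by integration by parts. We call their solutions the
{\it orbits} of $\Phi$. They conserve the energy $E=\frac12g_{ij}\dot q^i\dot q^j+V$.

Let $D$ denote the derivative with respect to $q$. For $0<\alpha\le1$ we measure the difference
$\eta=\Psi-\Phi$ of two parameterizations by
\begin{equation}
\|\eta\|_{1,\alpha}=\sup_q\|\eta\|_{H^1}+\sup_q\|D\eta\|_{H^1}
+\sup_{q_1\ne q_2}\frac{\|D\eta(q_1)-D\eta(q_2)\|_{H^1}}{|q_1-q_2|^\alpha}\,.
\label{eq:norm}
\end{equation}
If this is small, then the fields and the tangent vectors are nearly the same. On bounded sets
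of coordinates so are the metric, the potential and the gradient of the potential.

\subsection{Separation and internal modes}

The {\it standard parameterizations} have coordinates $q=(X,B_1,\ldots,B_{N-1})$ and read
\begin{equation}
\Phi=\tanh(x+X)-\tanh(x-X)-1+\sum_{k}B_k\,\frac{\chi_k(x+X)-\chi_k(x-X)}{\tanh X}\,.
\label{eq:standard}
\end{equation}
We assume that the modes $\chi_k$ are odd, smooth and linearly independent, that they decay
exponentially with all their derivatives, and that $\int dx\,\chi_1(x)\tanh(x)\ne0$.

The choice $N=2$, $\chi_1=\sinh(x)/\cosh^2(x)$ is the shape mode parameterization in the regular
form of Refs.~\cite{Manton21a,Manton21b}. The Derrick modes of Refs.~\cite{Adam22,Adam23} are
$\chi_k=\frac{x^k}{k!}\frac{d^k}{dx^k}\tanh(x)$. Like these references, and unlike
Ref.~\cite{Weigel}, we do not put a Lorentz factor into $\Phi$. A single Lagrange function
therefore has to serve for all velocities.

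Equation~(\ref{eq:standard}) is a parameterization in the above sense. The coefficient of $B_k$
equals $X\coth X\int_{-1}^1dz\,\chi_k'(x+zX)$, so it is smooth at $X=0$ and has integral zero.
Its Fourier transform is $\hat\chi_k(\xi)$ times $2i\sin(\xi X)/\tanh X$, or times $2i\xi$ at
$X=0$. This factor vanishes only at isolated points, so the $\partial\Phi/\partial B_k$ are
independent. Finally, $\partial_X\Phi$ is not in their span because its integral is $4$.

\begin{lemma}\label{lem:axis}
For a standard parameterization, $V(X,0)<8/3$ for all $X\ge0$. For all sufficiently large $X$,
the $g$-gradient of $V$ at $(X,0)$ has a non-zero component orthogonal to $\partial_X$.
\end{lemma}

\begin{proof}
Put $B=0$ and $t_\pm=\tanh(X\pm x)$. Then $\Phi=t_++t_--1$ and $t_\pm''=2t_\pm^3-2t_\pm$, which
gives
$$
S:=-\Phi''+U'(\Phi)=6(t_++t_-)(1-t_+)(1-t_-)\,.
$$
For $X>0$ both $S$ and $\partial_X\Phi$ are positive. Hence
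$\partial_XV=\langle S,\partial_X\Phi\rangle>0$, and $V(X,0)$ increases to twice the kink mass,
which is $8/3$.

From $1-\tanh z\le2{\rm e}^{-2z}$ we get $|S|\le48\,{\rm e}^{-4X}$. At fixed $z=x+X$ we have
${\rm e}^{4X}S\to12(1+\tanh z)^2$ as $X\to\infty$. Since $S$ is even and $\chi_1$ is odd,
dominated convergence yields
$$
{\rm e}^{4X}\,\partial_{B_1}V\longrightarrow48\int dz\,\chi_1(z)\tanh(z)\ne0\,.
$$
On the other hand $\partial_XV=\mathcal{O}({\rm e}^{-4X})$, $g_{XX}\to8/3$, and $g_{XB_1}\to0$ by
parity. So for large $X$ the derivative of $V$ along
$\partial_{B_1}-(g_{XB_1}/g_{XX})\partial_X$ is not zero. This vector is orthogonal to
$\partial_X$. \qed
\end{proof}

\subsection{Bounces and final velocity}

As in Ref.~\cite{Weigel}, the pair starts far apart and without excitation,
\begin{equation}
q(0)=q_0:=(X_0,0)\,,\qquad \dot q(0)=(-v,0)\,.
\label{eq:initial}
\end{equation}
A {\it bounce} is a passage of $X$ from positive to negative values. The pair {\it escapes} if
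$X\to\infty$. We measure its final velocity by the momentum $P=\partial L/\partial\dot X$ divided
by the mass of the pair,
$$
v_f=\tfrac38\lim_{t\to\infty}P(t)\,.
$$

\begin{lemma}\label{lem:escape}
Given $E_{\max}$ and $P_0>0$ there are $X_*,C,\lambda>0$ with the following property. Suppose
that an orbit of~(\ref{eq:standard}) has $E\le E_{\max}$, $X(t_0)\ge X_*$ and $P(t_0)\ge P_0$.
Then $X$ increases to infinity for $t\ge t_0$, and $P$ has a limit within
$C{\rm e}^{-\lambda X(t_0)}$ of $P(t_0)$.
\end{lemma}

\begin{proof}
As $X\to\infty$, the Gram matrix of the functions $\partial\Phi'/\partial B_k$ tends to the
positive matrix $2\langle\chi_k',\chi_l'\rangle$. Hence $\langle\Phi',\Phi'\rangle\le2E_{\max}$
bounds $B$ for large $X$. For bounded $B$, the metric and the potential converge exponentially,
with their derivatives, to limits that do not depend on $X$. The limit metric is
$$
g_{XX}=G(B):=2\int dx\,\Big[{\rm sech}^2x+\sum_kB_k\chi_k'\Big]^2,\qquad
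g_{B_kB_l}=2\langle\chi_k,\chi_l\rangle\,,
$$
with $g_{XB_k}=0$. It is positive, because the function in brackets has integral~$2$. So $\dot q$
is bounded, and for some $\lambda>0$
$$
P=G(B)\dot X+\mathcal{O}({\rm e}^{-\lambda X})\,,\qquad
\dot P=\mathcal{O}({\rm e}^{-\lambda X})\,.
$$
Take $X_*$ large. As long as $P\ge P_0/2$, the velocity $\dot X$ exceeds a positive constant, and
the total variation of $P$ is at most $C{\rm e}^{-\lambda X(t_0)}<P_0/2$. Therefore
$P\ge P_0/2$ forever and the claims follow. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modifications}

\subsection{Prescribed bounce windows}

\begin{theorem}\label{thm:windows}
Let $\Phi$ be a standard parameterization. Choose disjoint compact intervals
$I_1,\ldots,I_m\subset(0,1]$, integers $n_j\ge1$, ratios $0<r_j\le1$ and a tolerance $\sigma>0$.
Let $X_0$ be sufficiently large. Then for every $\alpha<1/2$ and every $\varepsilon>0$ there is a
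parameterization $\Psi$, with the same $N$ coordinates, such that:
\begin{enumerate}
\item[(i)] $\|\Psi-\Phi\|_{1,\alpha}<\varepsilon$. The difference $\Psi-\Phi$ is even in $x$ and
vanishes for $|x|\ge1$. As a function of $q$ it has compact support in $\{X<X_0\}$.
\item[(ii)] For every $j$ and every $v\in I_j$, the orbit of $\Psi$ with initial
data~(\ref{eq:initial}) bounces exactly $n_j$ times and escapes with $|v_f-r_jv|<\sigma$.
\item[(iii)] For one chosen velocity in each $I_j$, the times between successive bounces lie
within $\sigma$ of any prescribed positive numbers.
\end{enumerate}
\end{theorem}

By (i), the initial field and its time derivative are the same for $\Psi$ and $\Phi$. The
Lagrange function for $X\ge X_0$ is also unchanged.

Define the critical velocity as the infimum of those $v$ for which all velocities in $[v,1]$
lead to escape after one bounce. For any $0<v_*<1$ and small $\sigma$, take $I_1=[v_*,1]$ with
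$n_1=1$ and $I_2=[v_*-2\sigma,v_*-\sigma]$ with $n_2=2$. Then
\begin{equation}
v_*-\sigma\le v_{\rm c}(\Psi)\le v_*\,.
\label{eq:vc}
\end{equation}
Further windows may be placed anywhere below $I_2$.

Similarly, let $f$ be continuous on the union of the $I_j$, with $0<f(v)\le v$. Cut the $I_j$
into short intervals on which $f(v)/v$ is nearly constant, separated by tiny gaps. The theorem
then gives $n_j$ bounces and $|v_f-f(v)|<\sigma$ for all $v\in I_j$ outside a set of measure less
than $\sigma$.

To prove the theorem we draw a curve with the desired behavior for each $I_j$. We then modify
$\Phi$ in thin tubes around these curves, so that each tube collects and guides the orbits that
belong to it.

\subsection{The modified parameterization}
\label{ssec:mod}

Let $c_j:[0,L_j]\to\mathbb{R}^N$, $j=1,\ldots,m$, be smooth curves parameterized by
$g$-arclength. Choose smooth orthonormal normal fields $\nu_a(s)$ along $c_j$. Then
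$$
q=c_j(s)+\sum_{a=1}^{N-1}y^a\nu_a(s)
$$
defines local coordinates $(s,y)$. In these coordinates $g$ is the unit matrix at $y=0$.

Fix numbers $d_j\ge0$ and $\delta>0$. For small $w>0$ put $\ell=\sqrt{2w}$ and define the tubes
$$
T_j:\qquad \ell\le s\le L_j-\ell\,,\qquad |y|\le(d_j+2\delta)w\,.
$$
They may cross, but we impose the following condition.
\begin{quote}
{\it Short overlaps.} There is a number $M$, independent of $w$, such that the values of $s$ at
which $T_j$ meets another tube, or another branch of itself, lie in at most $M$ intervals of
length $Mw$.
\end{quote}
This holds if the curves have finitely many intersections and self-intersections, all with
distinct tangent lines. Indeed, near such a point the distance between the branches grows
linearly in $s$.

Let $0\le\rho_j\le1$ be a smooth function on $\mathbb{R}^{N-1}$ that equals $1$ on the ball of
radius $d_j+\delta$ and vanishes outside the ball of radius $d_j+2\delta$. Let $\beta_j(s)$ vanish
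outside $[\ell,L_j-\ell]$ and equal $1$ on $[\ell+w,L_j-\ell-w]$, with $n$-th derivative
$\mathcal{O}(w^{-n})$. With a constant $\Lambda\ge1$, to be chosen below, we set
\begin{equation}
Z_j(s,y)=\sqrt{\Lambda}\,w^{3/2}\,\beta_j(s)\,\rho_j(y/w)\,{\rm e}^{is/w}\,.
\label{eq:Z}
\end{equation}
Let $Z(q)$ be the sum of these functions over all tubes and all branches through $q$. The number
of terms is bounded independently of $w$, so
\begin{equation}
|D^nZ|\le C\sqrt\Lambda\,w^{3/2-n}\,,\qquad n=0,1,2\,.
\label{eq:Zbound}
\end{equation}

We also need two spatial profiles. Put $\theta=\frac12(\frac12-\alpha)$, so that
$0<\theta<\frac14$. Take non-zero, even, smooth functions $\zeta_1,\zeta_2$ with disjoint
supports in $[-1,1]$. Let $e_b$ be $\zeta_b(x)\cos(w^{-\theta}x)$, normalized in $L^2$. These two
profiles are orthonormal and satisfy $\|e_b\|_{H^1}\le Cw^{-\theta}$. The modified
parameterization is
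\begin{equation}
\Psi=\Phi+\eta\,,\qquad \eta={\rm Re}\,Z(q)\,e_1(x)+{\rm Im}\,Z(q)\,e_2(x)\,.
\label{eq:Psi}
\end{equation}
The amplitudes of $e_1$ and $e_2$ are functions of $q$, so no coordinate has been added.
Interpolating between $n=1$ and $n=2$ in Eq.~(\ref{eq:Zbound}) gives
\begin{equation}
\|\eta\|_{1,\alpha}\le C\sqrt\Lambda\,w^{1/2-\alpha-\theta}=C\sqrt\Lambda\,w^{\theta}\,.
\label{eq:small}
\end{equation}

Let $\tilde g$ and $\tilde V$ be the metric and the potential of $\Psi$. Repeated integration by
parts shows that the overlap of $e_b$ with a smooth function of $x$ is smaller than any power of
$w$. This applies to $\partial_i\Phi$, to $-\Phi''+U'(\Phi)$ and to their $q$-derivatives,
uniformly on the tubes. So the terms linear in $\eta$ are negligible in both $\tilde g$ and
$\tilde V$. The rest of $\tilde V-V$ is
$$
\int dx\,\left[\tfrac12\eta^{\prime2}+(3\Phi^2-1)\eta^2+2\Phi\eta^3+\tfrac12\eta^4\right]\,.
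$$
This expression and its $q$-gradient are $\mathcal{O}(\Lambda w^{2-2\theta})$. For fixed
$\Lambda$ and $w\to0$ we therefore have
\begin{equation}
\tilde g=g+|dZ|^2+o(w)\,,\qquad \tilde V=V+o(w)\,,
\label{eq:gV}
\end{equation}
where the first derivatives of the remainders are also $o(w)$. In particular $\tilde g$ is
positive, so $\Psi$ has no null vector.

\subsection{Guided orbits}

Inside a tube the metric is enlarged by only about $\Lambda w$. However, this happens over a
distance of order $w$, so the walls exert a force of order $\Lambda$. We now show that this force
confines a whole range of energies at once.

\begin{lemma}\label{lem:guide}
Assume short overlaps. Fix $j$, a number $C_0$, and a compact set of energies
$E>\max_sV(c_j(s))$. Put $u(s)=\sqrt{2[E-V(c_j(s))]}$. Then for every sufficiently large
$\Lambda$ there is $w_0>0$ such that the following holds for $w<w_0$. Every orbit of $\Psi$ with
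such an energy that passes $s=\ell$ with
\begin{equation}
|y|\le(d_j+\delta)w\,,\qquad|\dot y|\le C_0\sqrt w\,,\qquad\dot s>0
\label{eq:entry}
\end{equation}
follows $T_j$ up to $s=L_j-\ell$. Along the way $\dot y=\mathcal{O}(\sqrt w)$ and
$\dot s=u(s)+o(1)$, uniformly in these data.
\end{lemma}

\begin{proof}
In this proof $C$, $C_1$ and the constants in $\mathcal{O}(\cdot)$ depend on neither $\Lambda$
nor $w$. Terms that are $o(w)$ at fixed $\Lambda$ are absorbed into $\mathcal{O}(w)$ by choosing
$w_0$ last. We abbreviate $\rho=\rho_j(y/w)$ and consider the transverse energy
$$
H=|\dot y|^2+\Lambda w\,u^2(1-\rho^2)\,.
$$
Initially $H\le C_0^2w$. We will find $C_1\ge C_0^2$ such that $H\le C_1w$ on any initial time
interval on which $H\le2C_1w$ and $s\le L_j-\ell$. By continuity, $H\le C_1w$ then holds up to
the end of the tube.

Take $\Lambda\ge4C_1/\min u^2$. Then $H\le2C_1w$ implies $\rho^2\ge1/2$, so the orbit is inside
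the tube. It also implies $\dot y=o(1)$. Energy conservation then gives $\dot s=u+o(1)$, and the
total travel time is bounded. To estimate $H$ we divide the tube into two kinds of intervals.

{\it Regular intervals.} Here $\beta_j=1$ and there is no overlap. From Eq.~(\ref{eq:Z}),
$$
|dZ|^2=\Lambda w\left[\rho^2ds^2+\big((\nabla\rho_j)(y/w)\cdot dy\big)^2\right]\,,
$$
which does not depend on $s$. Since $|y|=\mathcal{O}(w)$, Eq.~(\ref{eq:gV}) yields
\begin{gather*}
\tilde g_{ss}=1+\Lambda w\rho^2+\mathcal{O}(w)\,,\qquad
\tilde g_{sa}=\mathcal{O}(w)\,,\qquad
\tilde g_{ab}=\delta_{ab}+\mathcal{O}(\Lambda w)\,,\\
\partial_s\tilde g=\mathcal{O}(w)\,,\qquad
2(E-\tilde V)=u^2+\mathcal{O}(w)\,,\qquad
-\partial_s\tilde V=uu_s+\mathcal{O}(w)\,,
\end{gather*}
where $u_s=du/ds$. The momentum $p=\tilde g_{ss}\dot s+\tilde g_{sa}\dot y^a$ conjugate to $s$
thus obeys
\begin{equation}
p=(1+\Lambda w\rho^2)\dot s+\mathcal{O}(w)\,,\qquad \dot p=uu_s+\mathcal{O}(w)\,.
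\label{eq:p}
\end{equation}
Energy conservation can be written as
$$
2(E-\tilde V)\,\tilde g_{ss}=p^2+
\left(\tilde g_{ss}\tilde g_{ab}-\tilde g_{sa}\tilde g_{sb}\right)\dot y^a\dot y^b\,.
$$
Since $\Lambda w|\dot y|^2=o(w)$, it follows that
$$
J:=(1+\Lambda w)u^2-p^2=H+\mathcal{O}(w)\,.
$$
We differentiate the definition of $J$ and use Eq.~(\ref{eq:p}):
$$
\dot J=2uu_s\left[(1+\Lambda w)\dot s-p\right]+\mathcal{O}(w)
=2uu_s\,\dot s\,\Lambda w(1-\rho^2)+\mathcal{O}(w)\,.
$$
Hence $|\dot J|\le C(H+w)$. Gronwall's inequality gives $H\le C(H_{\rm in}+w)$ throughout the
interval, where $H_{\rm in}$ is the value at its beginning.

{\it Exceptional intervals.} These are the overlaps and the two pieces on which $\beta_j$ varies.
There are at most $M+2$ of them, and each is crossed in a time $\mathcal{O}(w)$. By
Eqs.~(\ref{eq:Zbound}) and~(\ref{eq:gV}), the first derivatives of $\tilde g$ and $\tilde V$ are
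$\mathcal{O}(\Lambda)$ everywhere, and so is the acceleration. During the crossing $\dot y$
therefore changes by $\mathcal{O}(\Lambda w)$, the ratio $y/w$ by $\mathcal{O}(\sqrt{C_1w})$, and
$u$ by $\mathcal{O}(w)$. The resulting change of $H$ is $o(w)$. It is at most $w$ if $w_0$ is
small.

Composing these estimates over a bounded number of intervals gives $H\le C_1w$. The constant
$C_1$ is determined by $C$, $C_0$ and $M$ alone. It does not depend on $\Lambda$, so the above
choice of $\Lambda$ is legitimate. \qed
\end{proof}

\subsection{Separating the initial velocities}

It remains to steer each interval $I_j$ into its own tube. All orbits with
data~(\ref{eq:initial}) start at the same point in the same direction, but the slower ones bend
more strongly.

\begin{proof}[of Theorem~\ref{thm:windows}]
{\it Step 1: the initial arcs.} By Lemma~\ref{lem:axis}, the force at $q_0$ has a non-zero
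component normal to the initial direction. Let $\nu$ be the unit vector along this component. The
normal part of Newton's equation shows that the orbit of $\Phi$ with velocity $v$ has the initial
geodesic curvature vector $\kappa(v)\nu$, where $\kappa(v)=F/v^2$ with a constant $F>0$. Denote
its path, parameterized by arclength, by $\gamma_v$. Taylor's formula gives
\begin{equation}
\gamma_v(s)-\gamma_{\bar v}(s)=\tfrac12s^2\left[\kappa(v)-\kappa(\bar v)\right]\nu
+\mathcal{O}(s^3)\,,
\label{eq:fan}
\end{equation}
uniformly for $v,\bar v\in\bigcup_jI_j$.

The intervals $\kappa(I_j)=[\kappa_j-d_j,\kappa_j+d_j]$ are disjoint. Choose $\delta>0$ with
\begin{equation}
|\kappa_i-\kappa_j|>d_i+d_j+6\delta\qquad{\rm for}\quad i\ne j\,.
\label{eq:gap}
\end{equation}
Let $v_j\in I_j$ solve $\kappa(v_j)=\kappa_j$. We set $c_j=\gamma_{v_j}$ for $0\le s\le s_1$,
where $s_1$ is small and independent of $w$. By Eq.~(\ref{eq:fan}) these arcs meet only at $q_0$.

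{\it Step 2: the rest of the curves.} The energy
$E(v)=V(q_0)+\frac12g_{XX}(q_0)v^2$ tends to $\frac83+\frac43v^2$ as $X_0\to\infty$. So for large
$X_0$ its minimum $E_{\min}$ over $\bigcup_jI_j$ exceeds $8/3$. By Lemma~\ref{lem:axis},
$V<E_{\min}$ in a neighborhood of the segment $0\le X\le X_0$, $B=0$. We continue $c_j$ smoothly
within this neighborhood, with $X<X_0$ except at its ends, as follows.
\begin{itemize}
\item It crosses $X=0$ exactly $2n_j$ times, always transversally.
\item It ends on $X=X_0$, as close to $q_0$ as we like. The end points differ from each other and
from $q_0$.
\item The cosine of the $g$-angle between its final tangent and $\partial_X$ is $r_j$. For large
$X_0$ this tangent points to increasing $X$, because $g_{XB_k}$ is small.
\item At the energy chosen in (iii), the integrals $\int ds/u$ between successive bounces are
within $\sigma/2$ of the prescribed times. Any positive value is possible, because the
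corresponding arc can be a tiny meander about $X=0$ and can be lengthened continuously by adding
wiggles.
\end{itemize}
After a small generic perturbation that leaves the initial arcs and the ends fixed, the curves
have only finitely many intersections and self-intersections. Apart from $q_0$, all of them have
distinct tangent lines. We define $\Psi$ from these curves as in section~\ref{ssec:mod}.

{\it Step 3: the tubes near $q_0$.} We must check that the tangency at $q_0$ causes no overlap.
Work in the coordinates $(s,y)$ of $c_j$, and let $i\ne j$ and $\ell\le\bar s\le s_1$. If $s_1$
is small enough, Eq.~(\ref{eq:fan}) and $\bar s^2/2\ge w$ show that the point $c_i(\bar s)$ has
$|y|\ge(|\kappa_i-\kappa_j|-\delta/2)w$. Over the cross section of $T_i$ at $\bar s$, the
coordinate $y$ differs from its central value by at most $(d_i+5\delta/2)w$. By
Eq.~(\ref{eq:gap}), the initial part of $T_i$ therefore lies in
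\begin{equation}
|y|>(d_j+3\delta)w\,.
\label{eq:apart}
\end{equation}
It does not meet $T_j$, and the condition of short overlaps holds.

Now let $v\in I_j$. By Eq.~(\ref{eq:fan}), up to $s=\ell$ the orbit of $\Phi$ satisfies
$|y|\le d_jw+\mathcal{O}(w^{3/2})$. It also satisfies $\dot y=\mathcal{O}(\sqrt w)$, since
$\dot y(0)=0$ and the elapsed time is $\mathcal{O}(\sqrt w)$. By Eq.~(\ref{eq:apart}) it meets no
tube before $s=\ell$. Up to that point it is thus also an orbit of $\Psi$. It
obeys~(\ref{eq:entry}) with a constant $C_0$ that is independent of $\Lambda$ and $w$.

{\it Step 4: the outcome.} Fix $\Lambda$ so large that Lemma~\ref{lem:guide} applies for every
$j$, and let $w\to0$. After leaving $T_j$ the orbit moves under the unmodified equations and
reaches $X=X_0$ in a time $\mathcal{O}(\sqrt w)$. So from start to end, and uniformly in
$v\in I_j$, its position and velocity converge to those of the motion along $c_j$ with speed
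$u$. The crossings of $X=0$ are transversal. Hence for small $w$ there are exactly $n_j$ bounces,
and their times satisfy (iii).

At the exit, $P=g(\dot q,\partial_X)$ converges to $r_j\,u(L_j)\sqrt{g_{XX}}$. If the end point
is close to $q_0$, this is close to $r_j\,g_{XX}(q_0)\,v$. For large $X_0$ that is close to
$\frac83r_jv$. The tubes stop a distance $\ell\gg w$ from the ends of the curves, so they lie in
$\{X<X_0\}$. Lemma~\ref{lem:escape} therefore applies and gives (ii). Finally, (i) follows from
Eqs.~(\ref{eq:Psi}) and~(\ref{eq:small}). \qed
\end{proof}

\subsection{Modifications confined to the collision region}

The tubes of Theorem~\ref{thm:windows} begin close to the initial configuration. For finitely
many velocities this is unnecessary, and the initial data may be arbitrary. They may for example
be the approximately Lorentz contracted data of Refs.~\cite{Manton21b,Adam23}.

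\begin{theorem}\label{thm:local}
Let $\Phi$ be a standard parameterization and $X_1>0$. Consider finitely many pairs of states on
$X=X_1$, all at different points. Each pair consists of an incoming state ($\dot X<0$) and an
outgoing state ($\dot X>0$) with the same energy $E_j$. Assume that both lie in the same
connected component of $\{0\le X\le X_1,\ V<E_j\}$, and that this component reaches $X=0$.

Then for any $n_j\ge1$, $\alpha<1/2$ and $\varepsilon,\sigma>0$ there is a parameterization
$\Psi$ with $\|\Psi-\Phi\|_{1,\alpha}<\varepsilon$ and $\Psi=\Phi$ for $X\ge X_1$ that has the
following property. Every orbit that starts close enough to the $j$-th incoming state returns to
$X=X_1$ after exactly $n_j$ bounces, within $\sigma$ of the $j$-th outgoing state.
\end{theorem}

\begin{proof}
Let $c_j$ start along the orbit of $\Phi$ through the incoming state. Continue it within
$\{X<X_1,\ V<E_j\}$ so that it crosses $X=0$ transversally $2n_j$ times and ends with the
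outgoing position and direction. Make all intersections non-tangential, and take $d_j=0$ and
$\delta=1$. The incoming orbit reaches $s=\ell$ with $y=\dot y=0$, so Lemma~\ref{lem:guide}
applies. Step~4 above gives the claim for this orbit. For fixed $\Psi$, the claim extends to
nearby orbits by continuous dependence on the data and transversality. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Threshold for stability}

We now show that $1/2$ is the exact limit of this sensitivity. The result holds for every
parameterization, standard or not.

\begin{theorem}\label{thm:threshold}
Let $\bar q(t)$, $0\le t\le T$, be an orbit of a parameterization $\Phi$, with energy $E$ and
non-zero initial velocity. For another parameterization $\Psi$, let $q(t)$ be the orbit with the
same initial coordinates and velocities.
\begin{enumerate}
\item[(a)] Let $\alpha>1/2$. There are $C,\varepsilon_0>0$ such that
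$\|\Psi-\Phi\|_{1,\alpha}\le\varepsilon\le\varepsilon_0$ implies
$$
|q(t)-\bar q(t)|+|\dot q(t)-\dot{\bar q}(t)|\le C\varepsilon\qquad{\it for}\quad0\le t\le T\,.
$$
\item[(b)] Let $c$ be any compact, smooth, embedded arc in $\{V<E\}$ that starts at $\bar q(0)$
in the direction of $\dot{\bar q}(0)$. For every $\varepsilon>0$ there is a $\Psi$ with
$\|\Psi-\Phi\|_{1,1/2}<\varepsilon$ whose orbit $q(t)$ runs exactly along $c$.
\end{enumerate}
Hence the orbit depends continuously on the parameterization in the norm~(\ref{eq:norm}) if and
only if $\alpha>1/2$.
\end{theorem}

To obtain the last statement from (b), take an arc whose initial curvature differs from that of
$\bar q$. As $\varepsilon\to0$ the speed along $c$ tends to $\sqrt{2(E-V)}$, so $q$ converges to
a motion that differs from $\bar q$ at small times. The same example covers $\alpha<1/2$, because
then $\|\eta\|_{1,\alpha}\le3\|\eta\|_{1,1/2}$.

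\subsection{Stability above the threshold}

We write $[f]_\alpha$ for the H\"older seminorm in time. We use Young's inequality~\cite{Young},
which also holds for a vector valued function $a$ and an operator valued function
$f$~\cite[Ch.~4]{Friz}: for $\alpha>1/2$,
\begin{equation}
\left|\int_{t_1}^{t_2}dt\,\left[f(t)-f(t_1)\right]\dot a(t)\right|
\le C_\alpha[f]_\alpha[a]_\alpha|t_2-t_1|^{2\alpha}\,.
\label{eq:young}
\end{equation}

\begin{proof}[of Theorem~\ref{thm:threshold}(a)]
Work on the maximal initial part of $[0,T]$ on which $|q-\bar q|+|\dot q-\dot{\bar q}|\le1$.
Regard $A(t)=D\Psi(q(t))$ as a map from $\mathbb{R}^N$ to $L^2$, and put $Q=(A^*A)^{-1}A^*$.
Equation~(\ref{eq:EL}) for $\Psi$ reads $A^*\frac{d}{dt}(A\dot q)=-\nabla\tilde V$, that is,
$$
\ddot q=-Q\dot A\dot q-(A^*A)^{-1}\nabla\tilde V\,.
$$
Write $A=D\Phi(q)+a$. Since $\dot q$ is bounded, $\sup\|a\|+[a]_\alpha\le C\varepsilon$. For
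small $\varepsilon$ we also have $\sup\|Q\|+[Q]_\alpha\le C$. Moreover
$\nabla\tilde V=\nabla V+\mathcal{O}(\varepsilon)$, because $\mathcal{E}$ is a continuous
polynomial on $-1+H^1$. Let $\mathcal{F}(q,\dot q)$ be the acceleration that belongs to $\Phi$.
Then
\begin{equation}
\ddot q=\mathcal{F}(q,\dot q)+\mathcal{O}(\varepsilon)-\dot Y\,,\qquad
Y(t)=\int_0^td\tau\,Q\,\dot a\,\dot q\,.
\label{eq:pert}
\end{equation}
Inequality~(\ref{eq:young}) gives $[Y]_\alpha\le C\varepsilon(1+[\dot q]_\alpha)$. Integrating
Eq.~(\ref{eq:pert}) then yields
$$
[\dot q]_\alpha\le C+C\varepsilon\left(1+[\dot q]_\alpha\right)\,.
$$
The left side is finite because $\Psi$ is smooth. So for small $\varepsilon$ we obtain
$[\dot q]_\alpha\le C$, and hence $|Y|\le C\varepsilon$. Now subtract the equation for $\bar q$
from Eq.~(\ref{eq:pert}) and integrate once. Since $\mathcal{F}$ is locally Lipschitz, Gronwall's
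inequality gives the claimed bound. If $C\varepsilon<1$, the maximal interval is all of
$[0,T]$. \qed
\end{proof}

\subsection{Instability at the threshold}

A single spiral that exerts a force of order one is no longer small at $\alpha=1/2$. We therefore
share the force among $K$ spirals on geometrically spaced scales. Their forces add up, whereas
their H\"older norms do not. Such lacunary sums are also the classical reason why
Eq.~(\ref{eq:young}) fails at $\alpha=1/2$.

\begin{proof}[of Theorem~\ref{thm:threshold}(b)]
Extend $c$ slightly at both ends. Choose coordinates $(s,y)$ near it such that $c$ is the set
$y=0$, $0\le s\le L$. Let $\beta(q)$ be a cutoff function that is supported in this chart and
equals $1$ near $c$.

Take a smooth function $\zeta$ supported in $(0,1)$, with $\langle\zeta,\zeta\rangle=1/2$. The
profiles $e_i(x)=\zeta(|x|-x_0-i)$, $i=1,\ldots,2K$, are even and orthonormal. They have disjoint
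supports and equal $H^1$ norms. Put $w_k=4^{-k}w$ and
\begin{align*}
h_k(s)&=\cos(s/w_k)\,e_{2k-1}+\sin(s/w_k)\,e_{2k}\,,\\
\Psi_0&=\Phi+K^{-1/2}\beta(q)\sum_{k=1}^Kw_k^{3/2}\,h_k(s)\,.
\end{align*}
We choose first $K$ large, then $w$ small, and last $x_0$ large. The constants below do not
depend on these choices.

{\it Step 1: the Lagrange function of $\Psi_0$.} As $x_0\to\infty$, the restrictions of $\Phi+1$
and its $q$-derivatives to $|x|>x_0$ tend to zero in $H^1$, locally uniformly in $q$. So the
metric $g_0$ and the potential $V_0$ of $\Psi_0$ converge, with all derivatives, to
$$
g+\frac1K\sum_k\left(w_k\beta^2ds^2+w_k^3\,d\beta^2\right)\qquad{\rm and}\qquad
V+\sum_iW(z_i)\,.
$$
Here $z_i(q)$ is the coefficient of $e_i$ in $\Psi_0-\Phi$. The polynomial
$W(z)=\mathcal{E}[-1+ze_1]$ vanishes to second order at $z=0$. For $i=2k-1$ and $i=2k$ we thus
have $|D^n[W(z_i)]|\le CK^{-1}w_k^{3-n}$ for $n\le3$. Hence $g_0$ and $V_0$ are bounded in $C^3$
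near $c$, and they are uniformly close to $g$ and $V$.

{\it Step 2: the residual along $c$.} Let $E_0$ be the energy of the initial data for $\Psi_0$.
Move along $y=0$ with
$$
\dot s=\omega(s):=\sqrt{2(E_0-V_0)/g_{0,ss}}\,.
$$
This motion has the required initial data. On a fixed interval slightly larger than $[0,L]$, the
function $\omega$ is bounded in $C^3$ and bounded away from zero. Put $\psi(t)=\Psi_0(s(t),0)$,
and regard
$$
R=\ddot\psi-\psi''+U'(\psi)
$$
as a function of $s$. The energy of $\psi$ is constant, so
$\langle R,\partial_s\Psi_0\rangle=0$. The transverse components are
$$
f_a:=\langle R,\partial_{y^a}\Psi_0\rangle
=\omega\,\partial_s(g_{0,sa}\,\omega)-\tfrac12\omega^2\partial_{y^a}g_{0,ss}
+\partial_{y^a}V_0\,.
$$
They are bounded in $C^2$.

The components of $R$ along the $h_k$ are large. Define $\mu_k(s)$ by
$$
\langle R,h_k\rangle=-K^{-1/2}w_k^{-1/2}\mu_k\,.
$$
We have $\partial_s^2h_k=-h_k/w_k^2$ and $\langle\partial_sh_k,h_k\rangle=0$. So as
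$x_0\to\infty$, the function $\mu_k$ converges with all derivatives to
$$
\omega^2-K^{1/2}w_k^{1/2}\left[W'(z_{2k-1})\cos(s/w_k)+W'(z_{2k})\sin(s/w_k)\right]\,.
$$
The $n$-th derivative of the second term is $\mathcal{O}(w_k^{2-n})$. Hence $\mu_k$ is bounded in
$C^2$ and bounded away from zero.

{\it Step 3: tilting the tangent space.} Let $\beta_1(s)$ be a cutoff that equals $1$ near
$[0,L]$ and is supported in the larger interval of Step~2. Let $\rho$ be a cutoff on
$\mathbb{R}^{N-1}$ that equals $1$ near the origin. Define
$$
\Psi=\Psi_0+K^{-1/2}\beta_1(s)\sum_{k=1}^Kw_k^{1/2}\,\rho(y/w_k)\,
\frac{\sum_ay^af_a(s)}{\mu_k(s)}\,h_k(s)\,.
$$
On $y=0$ we have $\Psi=\Psi_0$. Therefore $\psi$, $R$ and the derivative with respect to $s$ are
unchanged there. For $0\le s\le L$,
$$
\langle R,\partial_{y^a}\Psi\rangle=f_a-\sum_{k=1}^K\frac{f_a}{K}=0\,.
$$
By Eq.~(\ref{eq:EL}), the motion along $c$ is an exact orbit of $\Psi$.

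{\it Step 4: the norm.} Write $\Psi-\Phi=\sum_k\eta_k$, where $\eta_k$ collects the two terms
that contain $h_k$. The bounds of Step~2 give
$\|D^n\eta_k\|_{H^1}\le CK^{-1/2}w_k^{3/2-n}$ for $n=0,1,2$. Between two points at distance $d$,
the derivative $D(\Psi-\Phi)$ thus changes by at most
$$
CK^{-1/2}\sum_k\min\left(w_k^{1/2},\,d\,w_k^{-1/2}\right)\le4CK^{-1/2}d^{1/2}\,.
$$
Here we summed the geometric series over $w_k\le d$ and over $w_k>d$ separately. So
$\|\Psi-\Phi\|_{1,1/2}=\mathcal{O}(K^{-1/2})$. For large $K$ this is less than $\varepsilon$, and
$\Psi$ has no null vector. \qed
\end{proof}

\subsection{Comparison with the field equation}

Consider the most favorable case, in which $\Phi$ contains an exact solution
$\varphi(t)=\Phi(\bar q(t))$ of Eq.~(\ref{eq:PDE}). Then $\bar q$ is an orbit by
Eq.~(\ref{eq:EL}). Let $\psi(t)=\Psi(q(t))$ be the field predicted by a nearby parameterization.
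For $\alpha>1/2$, Theorem~\ref{thm:threshold}(a) gives the error bound
\begin{equation}
\sup_{0\le t\le T}\left(\|\psi-\varphi\|_{H^1}+\|\dot\psi-\dot\varphi\|_{L^2}\right)
\le C\,\|\Psi-\Phi\|_{1,\alpha}\,.
\label{eq:error}
\end{equation}
For $\alpha\le1/2$ no such bound holds. By part (b) and the local injectivity of $\Phi$, the left
side can stay above a positive constant while the right side tends to zero. A parameterization
may thus represent the exact field and its time derivative with arbitrary precision and still
predict a different motion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and critical analysis}

Reference~\cite{Weigel} showed by numerical examples that collective coordinate predictions for
kink-antikink scattering depend on the parameterization. We have proved that arbitrarily small
changes already make this dependence as strong as it can be for any finite pattern of windows.
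Bounce numbers can be assigned freely, and so can, to any accuracy, the times between bounces,
the energetically allowed final velocities and the critical velocity. No term of the reduced
Lagrangian was dropped and no null vector occurs. The effect therefore survives the removal of
both technical defects of the early calculations. It also survives the addition of any finite
number of Derrick modes.

Two consequences follow. First, a mismatch in these observables does not by itself show that a
mode with appreciable amplitude is missing, since it can be removed by a correction of
arbitrarily small amplitude. Second, agreement does not by itself validate a parameterization
that was adjusted to the data. One might instead improve a parameterization by analyzing its
difference from the exact fields, as proposed in Ref.~\cite{Weigel}. Equation~(\ref{eq:error})
shows which H\"older norms guarantee that a good fit gives good dynamics: exactly those with
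$\alpha>1/2$.

Our results have limits. The construction takes the scattering data as input, so it does not
compute the critical velocity of the field theory. Nor does it put in doubt the agreement found
without adjustable functions in Refs.~\cite{Manton21b,Adam22,Adam23}. The modifications
oscillate rapidly as functions of the collective coordinates, and
Theorem~\ref{thm:threshold}(a) shows that they cannot be small in smoother norms. We do not
control velocities in the gaps between the chosen intervals, although these gaps may be
arbitrarily short. Finally, we reproduce capture only in the sense of an arbitrarily long
sequence of bounces. The irreversible loss of energy to radiation is not described by any
Lagrange function of the form~(\ref{eq:L}).

\end{document}
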